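# A short proof of the Poisson–Kitaev/Fock–Rosly correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spies proved that the Poisson–Kitaev model on a paired ribbon graph is isomorphic to the Fock–Rosly space of that graph. He also proved that the reduced model on any connected graph with at least one excited site describes the moduli space of flat bundles on a surface with boundary. We give a short proof of both theorems. The Poisson property is one telescoping sum. Bijectivity, equivariance and the comparison of constraints come from one recursion, read around vertices and around faces. No subdivision of graphs is needed, and two hypotheses of the first theorem can be dropped.

## 1. Introduction

**Previous work.** Poisson–Kitaev models were introduced by Spies [S], following Meusburger's work on the Hopf-algebraic case [M]. His main results are Theorems 3.29 and 3.31 of [S], in the arXiv numbering. They are contained in Theorems A and B below. Alekseev and Malkin [AM] had earlier decoupled the symplectic structure of the moduli space using standard generators of the fundamental group. Dupuis, Livine and Pan [DLP] related an $SL(2,\mathbb C)$ model on the torus to the Fock–Rosly bracket by gauge fixing. The only earlier proof of the general theorems that I know is the one in [S].

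That proof checks the Poisson property case by case on pairs of edges, for graphs with no cycle of length less than four. It reaches other graphs by subdivision and a reduction lemma. For the moduli space theorem, it develops graph moves, proves that they preserve the reduced algebra, and uses them to make the graph paired. A separate computation, showing that the vertex and face actions are Poisson, is needed to obtain the reduced bracket.

**What is new.** The proof below replaces these steps by three arguments, each carried out on the given graph.

1. A telescoping sum proves the Poisson property for all graphs at once (Proposition 2).
2. A correspondence $K_L\times G_-^V\cong FR_L\times G_-^F$ between the constraint sets, valid without pairing, gives all the group-theoretic assertions (Lemma 3).
3. The same correspondence, applied to the tangent group $TG$, shows that the reduced bracket is well defined (Section 5).

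Theorem A is also slightly stronger than in [S], since it allows loops and edges with the same face on both sides.

**Inputs and credit.** No result of [S] is used. We quote only Fock and Rosly's two basic facts about their own bracket, which [S] also quotes. The map $\Phi$, the formula for its inverse, the identities (13), and the removal of flat faces by deleting edges appear in [S]. Lemma 1 is the familiar moment map property of the Heisenberg double [STS, Lu]. All of these are derived here. The variables $u_h$ of Section 4 can be viewed as reductions of the structure group along face boundaries, an idea used in [LS].

## 2. Definitions and statements

### The group

Let $G$ be a global double Poisson–Lie group. Thus $G$ has Lie subgroups $G_\pm$ such that multiplication $G_-\times G_+\to G$ is a diffeomorphism. The Lie algebra $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_+$ has a nondegenerate, symmetric, $\operatorname{Ad}$-invariant form $\langle\,,\rangle$ for which both summands are isotropic.

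Write $g=[g]_-[g]_+$ in $G$ and $\xi=\xi_-+\xi_+$ in $\mathfrak g$. For $s\in G_-$ and $\alpha\in G_+$, unique factorization gives the following rules, which we use without comment:
$$[sg\alpha]_-=s[g]_-,\qquad [sg\alpha]_+=[g]_+\alpha .$$

The canonical $r$-matrix $r\in\mathfrak g_-\otimes\mathfrak g_+$ corresponds to the bilinear form $\langle\xi_+,\xi'\rangle$. Its symmetric part $r_s$ is $\frac12\langle\,,\rangle$, and its skew part is
$$\omega(\xi,\xi')=\langle\xi_+,\xi'\rangle-\tfrac12\langle\xi,\xi'\rangle=\tfrac12\langle\xi,\xi'\rangle-\langle\xi_-,\xi'\rangle.\tag{1}$$

### The graph

Let $\Gamma$ be a finite doubly ciliated ribbon graph, with vertex set $V$ and face set $F$. A *dart* is an oriented edge. Let $H$ be the set of darts and $\bar h$ the reverse of $h$.

- A vertex is the ordered list $v=(h_1,\dots,h_m)$ of darts pointing into it. We write $h^+$ for the cyclic successor of $h$ in this list.
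- A face is the ordered list $f=(e_1,\dots,e_p)$ of darts along its boundary, so that $\bar e_{j+1}=e_j^+$ with indices modulo $p$.

Every dart occurs exactly once in the vertex lists and exactly once in the face lists. The pair $(v,f)$ is a *site* if $h_1=\bar e_1$. Equivalently, $v$ and $f$ have the same last dart.

### The two Poisson structures

Let $M=\{\gamma\in G^H:\gamma_{\bar h}=\gamma_h^{-1}\}$, which is a product of one copy of $G$ for each edge. The group $G^H$ acts on $M$ by
$$(\kappa\cdot\gamma)_h=\kappa_h\,\gamma_h\,\kappa_{\bar h}^{-1}.$$
The *gauge transformation* $k\cdot_v\gamma$, for $k\in G$, is the case where $\kappa$ equals $k$ on the darts of $v$ and $1$ elsewhere.

For $X\in\mathfrak g$, let $X_h$ be the velocity field of the action of $\exp(tX)$ in the factor $h$. A covector $\lambda$ at $\gamma$ has components $\lambda_h\in\mathfrak g$, defined by $\langle\lambda_h,X\rangle=\lambda(X_h)$. They satisfy
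$$\lambda_{\bar h}=-\operatorname{Ad}_{\gamma_h}^{-1}\lambda_h.\tag{2}$$
Abbreviating $\lambda_{h_i}$ to $\lambda_i$ at each vertex, put
$$B_K(\lambda,\lambda')=\sum_{h\in H}\omega(\lambda_h,\lambda'_h),$$
$$B_{FR}(\lambda,\lambda')=\sum_{v\in V}\Big[\omega\Big(\sum_i\lambda_i,\sum_i\lambda'_i\Big)+\frac12\sum_{i<j}\big(\langle\lambda_j,\lambda'_i\rangle-\langle\lambda_i,\lambda'_j\rangle\big)\Big].\tag{3}$$

With the signs of [S], the *Poisson–Kitaev model* is $K=(M,-B_K)$, a product of Heisenberg doubles. The *Fock–Rosly space* is $FR=(M,-B_{FR})$. We denote points of $K$ by $\gamma$ and points of $FR$ by $g$.

We quote two facts.

- **(FR1)** [FR, Prop. 3]. $FR$ is a Poisson manifold, and the gauge action of $G$ at each vertex is a Poisson action. (For a single edge with distinct ends, $FR$ is the Heisenberg double.)
- **(FR2)** [FR, Prop. 5]. Let $S$ be obtained from a connected ribbon graph by gluing an annulus to every face. Then the gauge-invariant smooth functions on $FR$ form the Poisson algebra of functions on $\operatorname{Hom}(\pi_1S,G)/G$, for the form dual to $r_s$.

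These are stated in [FR] for complex reductive groups. Like [S], we use them for Lie groups with an invariant nondegenerate form, to which the same proofs apply.

### Holonomies and actions

Factor $\gamma_h=x_ha_h$ with $x_h\in G_-$ and $a_h\in G_+$. For a vertex $v$ and a face $f$ as above, set
$$c_{h_i}=x_{h_1}\cdots x_{h_{i-1}},\qquad \operatorname{Hol}^v(\gamma)=x_{h_1}\cdots x_{h_m},$$
$$b_{e_j}=a_{e_{j-1}}\cdots a_{e_1},\qquad \operatorname{Hol}^f(\gamma)=a_{e_p}\cdots a_{e_1},\qquad P^f(g)=g_{e_p}\cdots g_{e_1}.$$

The *vertex action* of $\alpha\in G_+$ and the *face action* of $s\in G_-$ are
$$\alpha\rhd_v\gamma=\kappa\cdot\gamma,\quad\text{where }\kappa_h=[\alpha c_h]_+\text{ for }h\in v,$$
$$s\rhd_f\gamma=\kappa\cdot\gamma,\quad\text{where }\kappa_{\bar e}=\big([b_es^{-1}]_-\big)^{-1}\text{ for }e\in f.$$
In both cases the remaining entries of $\kappa$ are $1$.

In [S] these factors are applied one at a time, from the last dart to the first. The result is the same. Indeed, multiplying $\gamma_h$ on the left by $G_+$ changes no $x_{h'}$ with $h'\ne h$, and multiplying it on the right by $G_-$ changes no $a_{h'}$ with $h'\ne h$.

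Spies's map $\Phi:K\to FR$ is
$$\Phi(\gamma)=c(\gamma)\cdot\gamma,\qquad\text{that is,}\qquad \Phi(\gamma)_h=c_h\gamma_hc_{\bar h}^{-1}.$$

**Theorem A.** *Suppose that every vertex and every face belongs to a site. Then $\Phi$ is a Poisson diffeomorphism. For every site $(v,f)$ and every $k\in G$,*
$$\Phi\big([k]_-\rhd_f([k]_+\rhd_v\gamma)\big)=k\cdot_v\Phi(\gamma),\qquad P^f(\Phi(\gamma))=\operatorname{Hol}^v(\gamma)\operatorname{Hol}^f(\gamma).$$
*In particular, each site defines a Poisson action of $G$ on $K$, and $\Phi$ is an isomorphism of Poisson $G$-spaces.*

For a set $\Sigma$ of sites, let $L$ consist of the vertices and faces that belong to no site of $\Sigma$. Put
$$K_L=\{\gamma:\operatorname{Hol}^l(\gamma)=1\text{ for all }l\in L\},\qquad FR_L=\{g:P^f(g)=1\text{ for all }f\in L\cap F\}.$$
Let $I_L$ be the algebra of those $\varphi\in C^\infty(K)$ that satisfy
$$\varphi(\alpha\rhd_v\gamma)=\varphi(\gamma)=\varphi(s\rhd_f\gamma)$$
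for all $\gamma\in K_L$, $v\in V$, $f\in F$, $\alpha\in G_+$ and $s\in G_-$. Let $\mathcal A(\Gamma,L)$ be $I_L$ modulo equality on $K_L$.

**Theorem B.** *Let $\Gamma$ be connected and $\Sigma$ nonempty. Let $S$ be obtained by gluing annuli to the faces of the sites in $\Sigma$, and discs to all other faces. Then $I_L$ is a Poisson subalgebra of $C^\infty(K)$, and its bracket descends to $\mathcal A(\Gamma,L)$. The resulting Poisson algebra is isomorphic to the Poisson algebra of functions on $\operatorname{Hom}(\pi_1S,G)/G$, for the form dual to $r_s$.*

## 3. The telescoping sum

Define the one-forms $\theta_h=dx_h\,x_h^{-1}$ and $\tau_h=a_h^{-1}da_h$ on $K$. They take values in $\mathfrak g_-$ and $\mathfrak g_+$ respectively.

**Lemma 1.** *For $\zeta,\zeta'\in\mathfrak g$ and any covector $\beta$,*
$$B_K(\langle\zeta,\theta_h\rangle,\beta)=\langle\zeta_+,\beta_h\rangle,\qquad B_K(\langle\zeta,\tau_h\rangle,\beta)=\langle\zeta_-,\beta_{\bar h}\rangle,\tag{4}$$
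$$B_K(\langle\zeta,\theta_h\rangle,\langle\zeta',\theta_{h'}\rangle)=\delta_{hh'}\Big(\omega(\zeta,\zeta')-\omega\big(\operatorname{Ad}_{x_h}^{-1}\zeta,\operatorname{Ad}_{x_h}^{-1}\zeta'\big)\Big).\tag{5}$$

*Proof.* Let $\lambda$ be a covector whose components vanish outside $\{h,\bar h\}$. By (2), $\langle\lambda_h,\beta_h\rangle=\langle\lambda_{\bar h},\beta_{\bar h}\rangle$. Using the first form of (1) at $h$ and the second at $\bar h$, we get
$$B_K(\lambda,\beta)=\langle(\lambda_h)_+,\beta_h\rangle-\langle(\lambda_{\bar h})_-,\beta_{\bar h}\rangle.$$
For $X\in\mathfrak g_-$ and $Y\in\mathfrak g_+$, the factorization rules give
$$\theta_h(X_h)=X,\qquad \theta_h(Y_{\bar h})=0,\qquad \tau_h(X_h)=0,\qquad \tau_h(Y_{\bar h})=-Y.$$
So the pair $((\lambda_h)_+,(\lambda_{\bar h})_-)$ is $(\zeta_+,0)$ for $\lambda=\langle\zeta,\theta_h\rangle$, and $(0,-\zeta_-)$ for $\lambda=\langle\zeta,\tau_h\rangle$. This proves (4).

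By (4), the left side of (5) is $\langle\zeta',\theta_{h'}((\zeta_+)_h)\rangle$. This vanishes if $h'$ lies on another edge, and also if $h'=\bar h$, by the last display.

For $h'=h$, write $x=x_h$, $\tilde\zeta=\operatorname{Ad}_x^{-1}\zeta$ and $\tilde\zeta'=\operatorname{Ad}_x^{-1}\zeta'$. Since $[\exp(t\zeta)\gamma_h]_-=x[\exp(t\tilde\zeta)]_-$, we have $\theta_h(\zeta_h)=\operatorname{Ad}_x(\tilde\zeta)_-$. As $\zeta_+=\zeta-\zeta_-$, the left side of (5) equals
$$\langle(\tilde\zeta)_-,\tilde\zeta'\rangle-\langle\zeta_-,\zeta'\rangle.$$
By (1) and invariance of the form, this is the right side. ∎

**Proposition 2.** *For every $\Gamma$, the map $\Phi:K\to FR$ is Poisson.*

*Proof.* Let $\eta$ be a covector at $\Phi(\gamma)$. At each vertex, $dc_j\,c_j^{-1}=\sum_{i<j}\operatorname{Ad}_{c_i}\theta_i$. Differentiating $\Phi(\gamma)=c\cdot\gamma$ in both arguments therefore gives
$$\Phi^*\eta=\beta+\sum_h\langle\eta_h,dc_h\,c_h^{-1}\rangle=\beta+\sum_{v}\sum_i\langle\zeta_i,\theta_i\rangle,$$
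where, at each vertex,
$$\beta_i=\operatorname{Ad}_{c_i}^{-1}\eta_i,\qquad \zeta_i=\operatorname{Ad}_{c_i}^{-1}\sum_{j>i}\eta_j .$$
Put $\sigma_i=\beta_i+\zeta_i$ and $\sigma_{m+1}=0$. Then $\sigma_1=\sum_j\eta_j$ and $\operatorname{Ad}_{x_i}^{-1}\zeta_i=\sigma_{i+1}$.

Use primes for a second covector $\eta'$. By Lemma 1, $B_K(\Phi^*\eta,\Phi^*\eta')$ is the sum over all darts of
$$\omega(\beta_i,\beta'_i)+\langle(\zeta_i)_+,\beta'_i\rangle-\langle(\zeta'_i)_+,\beta_i\rangle+\omega(\zeta_i,\zeta'_i)-\omega(\sigma_{i+1},\sigma'_{i+1}).$$
By (1), this expression equals
$$\omega(\sigma_i,\sigma'_i)-\omega(\sigma_{i+1},\sigma'_{i+1})+\tfrac12\big(\langle\zeta_i,\beta'_i\rangle-\langle\beta_i,\zeta'_i\rangle\big).\tag{6}$$

Sum (6) over the darts of a vertex. The first two terms telescope to $\omega(\sum_j\eta_j,\sum_j\eta'_j)$. By invariance of the form, the rest sums to
$$\tfrac12\sum_{i<j}\big(\langle\eta_j,\eta'_i\rangle-\langle\eta_i,\eta'_j\rangle\big).$$
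This is exactly (3). ∎

## 4. One recursion, read in two ways

Fix any graph $\Gamma$ and any set $\Sigma$ of sites. *Mark* the common last dart of each site in $\Sigma$. Thus a vertex or face in $L$ has no marked dart, and every other vertex or face has only its last dart marked.

Consider triples $(\gamma,u,g)\in K\times G_-^H\times FR$ with $g=u\cdot\gamma$. This relation says
$$g_hu_{\bar h}=(u_hx_h)\,a_h\qquad(h\in H).\tag{7}$$
By unique factorization, for each dart $h$,
$$u_{h^+}=u_hx_h\quad\Longleftrightarrow\quad u_{h^+}=[g_hu_{\bar h}]_-.\tag{8}$$
The left equation is a recursion around a vertex, determined by $\gamma$. The right equation is a recursion around a face, determined by $g$.

Let $Z$ be the set of these triples for which $\gamma\in K_L$, $g\in FR_L$, and the equations in (8) hold at every unmarked dart. Denote the initial values of the recursions by
$$z_v=u_{h_1},\qquad y_f=u_{\bar e_1}.$$
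At a site, $z_v=y_f$.

**Lemma 3.**

**(a)** *The maps $(\gamma,z):Z\to K_L\times G_-^V$ and $(g,y):Z\to FR_L\times G_-^F$ are bijections. Their inverses are determined, respectively, by*
$$u_h=z_vc_h\qquad(h\in v),\tag{9}$$
$$u_{\bar e_j}=[g_{e_{j-1}}\cdots g_{e_1}y_f]_-\qquad(e_j\in f).\tag{10}$$
*In particular, $g=\Phi(\gamma)$ when $z=1$.*

**(b)** *On $Z$, for $(v,f)\in\Sigma$, we have $P^f(g)=y_f\operatorname{Hol}^v(\gamma)\operatorname{Hol}^f(\gamma)\,y_f^{-1}$.*

**(c)** *For $v\in V$ and $k\in G$, there is a map $Z\to Z$ that fixes $z_{v'}$ for $v'\ne v$ and acts by*
$$\gamma\mapsto[kz_v]_+\rhd_v\gamma,\qquad g\mapsto k\cdot_vg,\qquad z_v\mapsto[kz_v]_-.$$

**(d)** *For $f\in F$ and $s\in G_-$, there is a map $Z\to Z$ that fixes $y_{f'}$ for $f'\ne f$ and acts by*
$$\gamma\mapsto s\rhd_f\gamma,\qquad g\mapsto g,\qquad y_f\mapsto y_fs^{-1}.$$

*Proof.* (a) and (b). The left equations in (8), at the unmarked darts of $v$, say precisely that (9) holds and, if $v\in L$, that $\operatorname{Hol}^v=1$. The right equations, at the unmarked darts of $f$, say precisely that (10) holds and, if $f\in L$, that $[P^fy_f]_-=y_f$. The last condition is automatic when $P^f=1$.

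So each $(\gamma,z)\in K_L\times G_-^V$, and likewise each $(g,y)\in FR_L\times G_-^F$, extends uniquely to a triple satisfying (7) and the unmarked equations (8). For any triple satisfying these equations, iterating (7) along a face gives
$$g_{e_{j-1}}\cdots g_{e_1}y_f=u_{\bar e_j}b_{e_j},\qquad P^fy_f=u_{e_p}x_{e_p}\operatorname{Hol}^f.\tag{11}$$

If $f\in L$, then $u_{e_p}x_{e_p}=y_f$, so $P^f$ is conjugate to $\operatorname{Hol}^f$. Hence, for such triples,
$$\gamma\in K_L\iff g\in FR_L.\tag{12}$$
This proves (a). If $(v,f)\in\Sigma$, then $e_p$ is the last dart of $v$. So $u_{e_p}x_{e_p}=z_v\operatorname{Hol}^v=y_f\operatorname{Hol}^v$, which proves (b).

(c) Let $\kappa\in G^H$ equal $k$ on $v$ and $1$ elsewhere. Factor $\kappa_hu_h=u'_h\alpha_h$ with $u'_h\in G_-$ and $\alpha_h\in G_+$. The triple $(\alpha\cdot\gamma,\,u',\,\kappa\cdot g)$ satisfies (7). Since $\kappa_h=\kappa_{h^+}$, at every unmarked dart we have
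$$[(\kappa\cdot g)_hu'_{\bar h}]_-=[\kappa_hg_hu_{\bar h}]_-=[\kappa_{h^+}u_{h^+}]_-=u'_{h^+}.$$
Gauge transformations preserve $FR_L$, so the new triple lies in $Z$ by (12). By (9), $\alpha_h=\big[[kz_v]_+c_h\big]_+$ for $h\in v$, and $\alpha_h=1$ otherwise. Thus $\alpha\cdot\gamma=[kz_v]_+\rhd_v\gamma$.

(d) Use (a) to replace $y_f$ by $y_fs^{-1}$, keeping $g$ and the other $y_{f'}$. By (10) and (11), this replaces $u_{\bar e}$ by $u_{\bar e}[b_es^{-1}]_-$ for $e\in f$, and changes no other entry of $u$. Hence $\gamma=u^{-1}\cdot g$ becomes $s\rhd_f\gamma$. ∎

**Proof of Theorem A.** Let $\Sigma$ consist of all sites. Then $L=\varnothing$, and the conditions $z=1$ and $y=1$ define the same subset of $Z$. By Lemma 3(a), this subset projects bijectively onto both $K$ and $FR$, and $g=\Phi(\gamma)$ on it. So $\Phi$ is bijective. Its inverse is smooth by (10), and it is Poisson by Proposition 2. The holonomy identity is Lemma 3(b).

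For equivariance, start at a point with $y=z=1$. Apply (c) with $k$, which makes $y_f=z_v=[k]_-$. Then apply (d) with $s=[k]_-$. We return to $y=z=1$, now with the pair
$$\big([k]_-\rhd_f([k]_+\rhd_v\gamma),\ \ k\cdot_v\Phi(\gamma)\big).$$
So $\Phi$ maps the first entry to the second. The last assertion of the theorem follows by transporting (FR1) along $\Phi$. ∎

## 5. Proof of Theorem B

**Step 1: invariant functions.** By Lemma 3(c) and (d), all vertex and face actions preserve $K_L$. Consider the functions on the set $Z$ that are unchanged by all the maps (c) and (d). They have two descriptions.

- The maps (d) fix $g$ and change $y$ arbitrarily. So these functions are exactly the gauge-invariant functions of $g\in FR_L$.
- The maps (c) with $k\in G_-$ fix $\gamma$ and change $z$ arbitrarily. So they are also exactly the functions of $\gamma\in K_L$ that are invariant under all vertex and face actions.

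Setting $z=1$, we see that pullback by $\Phi:K_L\to FR_L$ is a bijection between these two spaces of invariant functions. Smoothness is treated in the next step.

**Step 2: removing the flat faces.** The dual graph is connected and $\Sigma\ne\varnothing$. Choose a spanning forest of the dual graph in which each component contains exactly one face not in $L$, taken as its root. Delete the corresponding edges from $\Gamma$, and call the result $\Gamma_0$.

Working from the leaves to the roots, each deletion merges a disc into its parent face. So $S$ is obtained from $\Gamma_0$ by gluing an annulus to every face. Let $FR_0$ be the Fock–Rosly space of $\Gamma_0$. By (FR2), the algebra $\mathcal O$ of gauge-invariant smooth functions on $FR_0$ is the Poisson algebra of the moduli space of $S$.

The forgetful map $\rho:FR\to FR_0$ is gauge equivariant. It is Poisson by (3), because pulled-back covectors have zero components on the deleted darts.

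For a face $f\in L$, the edge leading to its parent occurs exactly once in $P^f$. All other deleted edges in $P^f$ lead to its children. So the equations $P^f=1$ can be solved uniquely for the deleted edges, from the leaves to the roots. Hence $\rho:FR_L\to FR_0$ is a bijection, and its inverse is given by words in the remaining edge variables.

Combining this with Lemma 3(a) gives a map
$$\Theta:FR_0\times G_-^F\longrightarrow K,\qquad(\rho(g),y)\longmapsto\gamma,$$
whose image is exactly $K_L$. It is built from products, inverses and the projections $[\,\cdot\,]_\pm$, so it is smooth.

Put $J=\rho\circ\Phi:K\to FR_0$. This map is Poisson by Proposition 2. By Step 1, every $\varphi\in I_L$ agrees on $K_L$ with $\chi\circ J$ for a unique gauge-invariant function $\chi$ on $FR_0$. This function is smooth, because $\chi=\varphi\circ\Theta(\,\cdot\,,1)$. Conversely, $\chi\circ J\in I_L$ for every $\chi\in\mathcal O$. Therefore
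$$J^*:\mathcal O\longrightarrow\mathcal A(\Gamma,L)$$
is an isomorphism of commutative algebras.

**Step 3: if $\varphi\in I_L$ and $\psi\in C^\infty(K)$ vanishes on $K_L$, then $\{\psi,\varphi\}$ vanishes on $K_L$.** Fix $\gamma\in K_L$, and let $W=B_K(\,\cdot\,,d\varphi)\in T_\gamma K$. We must show that $d\psi(W)=0$.

The right logarithmic derivative of $\operatorname{Hol}^v$ and the left logarithmic derivative of $\operatorname{Hol}^f$ are
$$\theta^v=\sum_{h\in v}\operatorname{Ad}_{c_h}\theta_h,\qquad \tau^f=\sum_{e\in f}\operatorname{Ad}_{b_e}^{-1}\tau_e.$$
For $\zeta\in\mathfrak g_+$ and $\xi\in\mathfrak g_-$, formula (4) and the definitions of the actions give
$$\begin{aligned}
\langle\zeta,\theta^v(W)\rangle&=\sum_{h\in v}\big\langle(\operatorname{Ad}_{c_h}^{-1}\zeta)_+,(d\varphi)_h\big\rangle=\frac{d}{dt}\Big|_{t=0}\varphi\big(\exp(t\zeta)\rhd_v\gamma\big),\\
\langle\xi,\tau^f(W)\rangle&=\sum_{e\in f}\big\langle(\operatorname{Ad}_{b_e}\xi)_-,(d\varphi)_{\bar e}\big\rangle=\frac{d}{dt}\Big|_{t=0}\varphi\big(\exp(t\xi)\rhd_f\gamma\big).
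\end{aligned}\tag{13}$$
Both right sides vanish because $\varphi\in I_L$. Since $\mathfrak g_+$ and $\mathfrak g_-$ are dual under $\langle\,,\rangle$, it follows that $T\operatorname{Hol}^l(W)$ is the zero vector at $1\in G$ for every $l\in L$.

The proof that $\Theta$ has image $K_L$ used only the group axioms and unique factorization. It therefore applies to the tangent group $TG=TG_-\cdot TG_+$, whose unit is the zero vector at $1$. Products, inverses and the two projections in $TG$ are the tangent maps of those in $G$. So for this group, the holonomies are $T\operatorname{Hol}^l$ and the parametrization is $T\Theta$.

We have just shown that $W$ belongs to the set $K_L$ formed for $TG$. Hence $W$ lies in the image of $T\Theta$. Since $\psi\circ\Theta=0$, we conclude that $d\psi(W)=0$.

**Step 4: the bracket.** Let $\varphi,\varphi'\in I_L$. By Step 2,
$$\varphi=\chi\circ J+\psi,\qquad\varphi'=\chi'\circ J+\psi',$$
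where $\chi,\chi'\in\mathcal O$ and $\psi,\psi'$ vanish on $K_L$. Since $J$ is Poisson,
$$\{\varphi,\varphi'\}=\{\chi,\chi'\}\circ J+\{\psi,\varphi'\}+\{\chi\circ J,\psi'\}.$$
By Step 3, the last two terms vanish on $K_L$. So $\{\varphi,\varphi'\}$ agrees on $K_L$ with $\{\chi,\chi'\}\circ J$.

The actions preserve $K_L$, so this shows that $\{\varphi,\varphi'\}\in I_L$. It also shows that the class of $\{\varphi,\varphi'\}$ in $\mathcal A(\Gamma,L)$ depends only on the classes of $\varphi$ and $\varphi'$, and that $J^*$ preserves brackets. Thus $J^*:\mathcal O\to\mathcal A(\Gamma,L)$ is an isomorphism of Poisson algebras. ∎
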